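\documentclass[12pt,reqno]{amsart}
\usepackage[letterpaper,margin=1.15in]{geometry}
\usepackage{amssymb,mathtools}
\usepackage{microtype}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{plain}
\newcommand{\R}{\mathbb R}
\newcommand{\EE}{\mathcal E}
\newcommand{\FF}{\mathcal F}
\newcommand{\cat}{\mathbin{\frown}}
\DeclareMathOperator{\RCap}{Cap}
\DeclareMathOperator{\diam}{diam}

\title[Superadditivity and stability for Riesz capacity]{Superadditivity and sharp Brunn--Minkowski stability for Riesz capacity in one dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Riesz $p$-capacity is shown to be superadditive on compact subsets of the line that are separated by a point, for every $p<1$. Hence the capacitary Brunn--Minkowski inequality remains true when the Minkowski sum is replaced by one translate of each summand, laid end to end. For $-1<p<1$ the inequality gains an explicit remainder, which controls the capacitary and Hausdorff distances from each summand to its convex hull, with optimal exponents. The proof rests on a measure on subintervals that covers every point exactly once.
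\end{abstract}

\maketitle

\section{\bf Introduction and main results}\label{sec:introduction}

The Brunn--Minkowski inequality for length has two well-known refinements. It needs only a small part of the sumset, namely a copy of each summand placed end to end. And it is stable, with the deficit controlling linearly how far each summand is from an interval. Clark and Laugesen \cite[Theorem 1]{CLline} recently proved the Brunn--Minkowski inequality for Riesz capacity,
\begin{equation}\label{eq:CL}
 \RCap_p(K+L)\ge\RCap_p(K)+\RCap_p(L),\qquad p<1,
\end{equation}
for nonempty compact $K,L\subset\R$, and they raised the problem of finding a quantitative version.

We establish both refinements for Riesz capacity, on arbitrary compact sets. The first is trivial for length, which is additive, but for capacity one must control the long range interaction between the two copies.

Define the \emph{concatenation} of $K$ and $L$ to be
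\[
 K\cat L=(K+\min L)\cup(\max K+L)\subset K+L .
\]

\begin{theorem}[Superadditivity on the line]\label{thm:super}
Let $p<1$ and let $K,L\subset\R$ be nonempty and compact. If $\max K\le\min L$ then
\begin{equation}\label{eq:super}
 \RCap_p(K\cup L)\ge\RCap_p(K)+\RCap_p(L).
\end{equation}
Consequently, wherever $K$ and $L$ are located,
\begin{equation}\label{eq:concat}
 \RCap_p(K\cat L)\ge\RCap_p(K)+\RCap_p(L).
\end{equation}
\end{theorem}

Section~\ref{sec:super} contains the proof. Inequality \eqref{eq:concat} implies \eqref{eq:CL}, and the set on its left side can be far smaller. For instance, the middle thirds Cantor set has sumset $[0,2]$, while its concatenation with itself has measure zero. By induction, \eqref{eq:super} gives $\RCap_p(M)\ge\sum_j\RCap_p(M\cap I_j)$ whenever the $I_j$ are nonoverlapping closed intervals meeting the compact set $M$. The theorem appears to be new for each $p\in(-1,1)$, the logarithmic case included.

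To state the remainder, write $\widehat K=[\min K,\max K]$ for the convex hull. When $K$ has positive capacity, put $R=\RCap_p(K)/\RCap_p(\widehat K)\in(0,1]$ and
\[
 G_p(K)=\int_R^1u^{p-1}\,du=
 \begin{cases}(1-R^p)/p,&p\ne0,\\ \log(1/R),&p=0.\end{cases}
\]
Since $p<1$ we have $G_p(K)\ge1-R$. Thus $G_p(K)$ dominates the proportion of the hull's capacity that is missing from $K$.

\begin{theorem}[Brunn--Minkowski with remainder]\label{thm:stable}
Let $-1<p<1$ and $\theta_p=\min\{1,1-p\}$. If $K,L\subset\R$ are compact sets of positive $p$-capacity, then
\begin{equation}\label{eq:stable}
\begin{split}
 \RCap_p(K+L)&\ge\frac{\RCap_p(K\cat L)+\RCap_p(L\cat K)}2\\
 &\ge\RCap_p(K)+\RCap_p(L)+\frac{\theta_p}{16}\,H\,\bigl(G_p(K)+G_p(L)\bigr),
\end{split}
\end{equation}
where
\[
 H=\frac{\RCap_p(K)\RCap_p(L)}{\RCap_p(K)+\RCap_p(L)} .
\]
\end{theorem}

The deficit is not assumed small, and the two sets need not be of comparable size. A geometric estimate follows, in terms of the Hausdorff distance $d_H(K,\widehat K)$, which is half the length of the longest gap in $K$.

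\begin{corollary}[Stability in Hausdorff distance]\label{cor:Hausdorff}
Under the hypotheses of Theorem~\ref{thm:stable},
\begin{multline*}
 \RCap_p(K+L)-\RCap_p(K)-\RCap_p(L)\\
 \ge c_pH\left[\left(\frac{d_H(K,\widehat K)}{\diam K}\right)^{\!2-p}
 +\left(\frac{d_H(L,\widehat L)}{\diam L}\right)^{\!2-p}\right]
\end{multline*}
for a constant $c_p>0$ depending only on $p$.
\end{corollary}

These two results are proved in Section~\ref{sec:stable}. They answer the question in \cite[Section 1, Future directions]{CLline}. By Examples~\ref{ex:exponents} and \ref{ex:sizes}, neither the exponent $1$ on $G_p$ nor the exponent $2-p$ on the Hausdorff distance can be lowered, and the factor $H$ has the correct order when one summand is much smaller than the other. The number $16$ is not claimed to be optimal.

The corollary shows that sets of positive capacity giving equality in \eqref{eq:CL} must be intervals, as was found in \cite[Theorem 2]{CLline}. For the stronger inequality \eqref{eq:super}, the equality cases are as follows.

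\begin{theorem}[Equality in superadditivity]\label{thm:equality}
Let $-1<p<1$, and suppose $K,L\subset\R$ are compact sets of positive $p$-capacity with $\max K\le\min L$. Equality holds in \eqref{eq:super} if and only if there are closed intervals $I_1\subset K$ and $I_2\subset L$ that share an endpoint and satisfy $\RCap_p(I_1)=\RCap_p(K)$ and $\RCap_p(I_2)=\RCap_p(L)$.
\end{theorem}

\subsection*{Definitions}
We use the normalization of \cite{CLproperties,CLline}. For a compactly supported Borel probability measure $\nu$ on $\R$, let
\[
 \RCap_p(\nu)=
 \begin{cases}
 \left(\iint|x-y|^{-p}\,d\nu(x)\,d\nu(y)\right)^{-1/p},&p\ne0,\\[3pt]
 \exp\left(-\iint\log\frac1{|x-y|}\,d\nu(x)\,d\nu(y)\right),&p=0.
 \end{cases}
\]
The double integral is the energy of $\nu$, and infinite energy gives the value $0$. The capacity $\RCap_p(K)$ is the maximum of $\RCap_p(\nu)$ over probability measures on $K$, and a maximizer is an equilibrium measure. For existence of maximizers see \cite[Chapter 4]{BHS19}. Capacity increases with the set, is unchanged by translation and scales linearly under dilation.

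\subsection*{Exponent range, and the endpoint cases}
When $p\le-1$ one has $\RCap_p(M)=2^{1/p}\diam M$ by \cite[Theorem 1.1(b)]{CLproperties}. Theorem~\ref{thm:super} is then immediate, and every pair of sets gives equality in \eqref{eq:CL}.

As $p\uparrow1$, the ratio $\RCap_p(M)/\RCap_p([0,1])$ tends to the Lebesgue measure $|M|$, by \cite[Corollary 1.2]{CLproperties}. Since $|K\cat L|=|K|+|L|$, any constant that is valid in the second inequality of \eqref{eq:stable} must tend to zero as $p\uparrow1$, as $\theta_p$ does.

\subsection*{Future directions}
Two questions are left open. Does the bound on $\RCap_p(K+L)$ in Theorem~\ref{thm:stable} hold with a constant independent of $p$? And does \eqref{eq:CL} hold for the restricted sum $\{x+y:(x,y)\in\Gamma\}$ whenever $\Gamma\subset\R^2$ is compact, is totally ordered coordinatewise, and projects onto $K$ and $L$? Theorem~\ref{thm:super} treats the case where $\Gamma$ runs along two sides of the rectangle $\widehat K\times\widehat L$.

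\subsection*{Structure of the paper}
Related work is described in Section~\ref{sec:literature}. Superadditivity is proved in Section~\ref{sec:super} and stability in Section~\ref{sec:stable}. Section~\ref{sec:equality} proves Theorem~\ref{thm:equality} and ends with the sharpness examples.

\section{\bf Background and prior work}\label{sec:literature}

Capacitary Brunn--Minkowski inequalities go back to Pommerenke \cite{P59} for planar continua and Borell \cite{B83} for convex bodies. Akman \cite{A26} extended these logarithmic and Newtonian results to all compact sets. Clark and Laugesen treated every Riesz exponent on the line in \cite{CLline}, and the exponents $n-1\le p<n$ in $\R^n$ in \cite{CLhigher}. Their conjecture for $n-2<p<n-1$ and $n\ge2$ is not addressed here. These recent papers determine equality cases, but we know of no earlier estimate for the deficit in \eqref{eq:CL}.

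For length, stability is the continuous form of Freiman's $3k-4$ theorem: if the deficit $|K+L|-|K|-|L|$ is less than $\min\{|K|,|L|\}$, then it bounds both $|\widehat K\setminus K|$ and $|\widehat L\setminus L|$. See Ruzsa \cite{R91} and de Roton \cite{dR18}, and for higher dimensions Figalli, van Hintum and Tiba \cite{FHT23}. Theorem~\ref{thm:stable} is a capacitary counterpart of this linear estimate.

The familiar inequality for unions runs in the direction opposite to \eqref{eq:super}. When $0<p<1$, the reciprocal energy $\RCap_p^{\,p}$ is subadditive; see for example \cite[Proposition 3.1]{FL24}. Together with Theorem~\ref{thm:super}, this gives
\[
 \RCap_p(K)+\RCap_p(L)\le\RCap_p(K\cup L)\le\bigl(\RCap_p(K)^p+\RCap_p(L)^p\bigr)^{1/p}
\]
when $\max K\le\min L$. The closest lower bound that we know is due to Dubinin and Karp \cite[Theorem 1]{DK09}. They partition $[-1,1]$ into intervals and estimate the logarithmic capacity of a subset by means of the arcsine measures of its pieces, whereas \eqref{eq:super} uses the capacities of the pieces. For analytic capacity, Eiderman, Reznikov and Volberg \cite{ERV14} prove superadditivity up to a constant factor, for subsets of well separated disks centered on a line.

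Our proof shares with \cite{CLline} the use of increasing transport maps and convexity of the kernel, ideas that come from displacement convexity \cite{McC97,Bl04,CFP12}. Ledoux and Popescu \cite{LP09} express logarithmic energy through the difference quotients of a map defined on the support of an equilibrium measure, and Lemma~\ref{lem:energy} below is a Riesz version of that device. The equilibrium measure of an interval was found by P\'olya and Szeg\H{o} \cite{PS31}. The new steps are the splitting inequality in Lemma~\ref{lem:split} and the estimate of its remainder in Lemma~\ref{lem:remainder}.

\section{\bf Proof of superadditivity, Theorem~\ref{thm:super}}\label{sec:super}

The plan is to parametrize each set by an interval of the same capacity, join the two intervals, and push forward the equilibrium measure of the joined interval. The energy of this trial measure will be controlled by the sign pattern in formula \eqref{eq:signs} below.

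\subsection*{Normalization}
The case $p\le-1$ was disposed of in Section~\ref{sec:introduction}. For the rest of the paper fix $-1<p<1$, and put $s=(1-p)/2\in(0,1)$. For sets and measures alike, write
\[
 \Lambda(\,\cdot\,)=\frac{\RCap_p(\,\cdot\,)}{\RCap_p([0,1])},
\]
so that $\Lambda(I)=|I|$ for intervals. All our inequalities are homogeneous, and so it suffices to prove them with $\Lambda$ in place of $\RCap_p$. Given a function $f$ and points $x<y$, abbreviate
\[
 \Delta f=f(y)-f(x),\qquad \overline f=\frac{f(x)+f(y)}2 .
\]

\subsection*{A measure on subintervals}
For an interval $I=[\alpha,\beta]$ with $\alpha<\beta$, let
\[
 \rho_I(x)=\left(\frac1{x-\alpha}+\frac1{\beta-x}\right)^{\!s},
\]
and let $\mu_I$ be the probability measure on $I$ with density proportional to $\rho_I$. On the triangle $\{\alpha<x<y<\beta\}$, define measures
\[
 dm_I=\kappa\,\frac{\rho_I(x)\rho_I(y)}{(y-x)^{1+p}}\,dx\,dy,
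 \qquad d\pi_I=(y-x)\,dm_I,
\]
where
\[
 \frac1\kappa=\int_0^\infty\frac{u\,du}{(2\sinh(u/2))^{1+p}} .
\]
This integral converges because $-1<p<1$. An increasing affine map between intervals carries one measure $m_I$ to the other.

\begin{lemma}[Exact covering]\label{lem:cover}
For each $z\in(\alpha,\beta)$ one has $m_I\{x<z<y\}=1$. Hence if $f$ has bounded variation on $(\alpha,\beta)$, then $\Delta f$ is $m_I$-integrable and
\begin{equation}\label{eq:cover}
 \int\Delta f\,dm_I=f(\beta-)-f(\alpha+).
\end{equation}
In particular, $\pi_I$ has total mass $|I|$.
\end{lemma}

\begin{proof}
The function $\xi(x)=\log\frac{x-\alpha}{\beta-x}$ maps $(\alpha,\beta)$ onto $\R$ and satisfies
\[
 \rho_I=(\xi')^s,\qquad (y-x)\sqrt{\xi'(x)\xi'(y)}=2\sinh\frac{\xi(y)-\xi(x)}2 .
\]
Since $s+(1+p)/2=1$, in the variables $\xi=\xi(x)$ and $\eta=\xi(y)$ we find
\[
 dm_I=\kappa\left(2\sinh\frac{\eta-\xi}2\right)^{\!-1-p}d\xi\,d\eta .
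\]
For fixed $u=\eta-\xi$, the condition $\xi<\xi(z)<\eta$ confines $\xi$ to an interval of length $u$. The first claim now follows from the choice of $\kappa$.

If $f$ is bounded and nondecreasing, then $\Delta f$ equals the Stieltjes measure $df$ of the interval $(x,y)$, unless $x$ or $y$ is one of the countably many jump points. Tonelli's theorem gives \eqref{eq:cover}. The general case follows by subtraction, and the last claim by taking $f(x)=x$.
\end{proof}

\subsection*{Energy in terms of slopes}
For $r\ge0$ define
\[
 \varphi(r)=\frac{r^{-p}-1}p\quad(p\ne0),\qquad \varphi(r)=\log\frac1r\quad(p=0),
\]
with $\varphi(0)=\infty$ when $p\ge0$. This function is strictly decreasing and strictly convex, with $\varphi(1)=0$ and $\varphi(r)\ge1-r$. Given a nondecreasing function $Q:I\to\R$, put
\[
 r=r(x,y)=\frac{\Delta Q}{y-x},\qquad \EE_I(Q)=\int\varphi(r)\,d\pi_I .
\]
By Lemma~\ref{lem:cover},
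\begin{equation}\label{eq:meanslope}
 \int r\,d\pi_I=Q(\beta-)-Q(\alpha+)<\infty .
\end{equation}
Thus the negative part of $\varphi(r)$ is integrable, and $\EE_I(Q)\in(-\infty,\infty]$.

Every compactly supported probability measure $\nu$ is the pushforward of $\mu_I$ under a nondecreasing map, namely the \emph{quantile map}
\[
 Q(x)=\min\{v\in\R:\nu((-\infty,v])\ge\mu_I([\alpha,x])\},\qquad \alpha<x<\beta .
\]
Its values lie in the support of $\nu$. The values assigned to $Q$ at $\alpha$ and $\beta$ affect neither the pushforward nor $\EE_I(Q)$.

\begin{lemma}[Energy formula]\label{lem:energy}
The measure $\mu_I$ is an equilibrium measure of $I$. If $Q:I\to\R$ is nondecreasing and pushes $\mu_I$ forward to $\nu$, then
\begin{equation}\label{eq:energy}
 \EE_I(Q)=|I|\,\varphi\bigl(\Lambda(\nu)/|I|\bigr)\ge|I|-\Lambda(\nu).
\end{equation}
\end{lemma}

\begin{proof}
The probability measure $\pi_I/|I|$ is a constant multiple of the restriction of $(y-x)^{-p}\,d\mu_I(x)\,d\mu_I(y)$ to $\{x<y\}$. When $p\ne0$, it follows that $\mu_I$ has finite energy and that the mean of $r^{-p}$ equals the energy of $\nu$ divided by the energy of $\mu_I$. When $p=0$, the measure $\mu_I$ is the arcsine law, which has finite energy, and the mean of $\log(1/r)$ is the difference of the two energies. In each case,
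\[
 \frac{\EE_I(Q)}{|I|}=\varphi\left(\frac{\RCap_p(\nu)}{\RCap_p(\mu_I)}\right).
\]
If $\nu$ is a probability measure on $I$ and $Q$ is its quantile map, then the mean of $r$ is at most $1$ by \eqref{eq:meanslope}. Hence $\EE_I(Q)\ge\int(1-r)\,d\pi_I\ge0$, which says $\RCap_p(\nu)\le\RCap_p(\mu_I)$. Therefore $\mu_I$ is an equilibrium measure, $\Lambda(\mu_I)=|I|$, and \eqref{eq:energy} follows.
\end{proof}

Next we reduce from $\varphi(r)$ to the function $1/r$. Let $\omega$ be the multiple of $\tau^{-p}\,d\tau$ on $(0,\infty)$ for which $\int(1+\tau)^{-2}\,d\omega=1$. Scaling gives $\int(r+\tau)^{-2}\,d\omega=r^{-1-p}=-\varphi'(r)$, and integrating from $1$ to $r$ yields
\begin{equation}\label{eq:mixture}
 \varphi(r)=\int_0^\infty\left(\frac1{r+\tau}-\frac1{1+\tau}\right)d\omega(\tau),\qquad r\ge0 .
\end{equation}
Call $Q:I\to\R$ \emph{steep} if its difference quotients are bounded below by a positive constant. For steep $Q$, let
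\[
 B(x,y)=\frac{(y-x)^2}{Q(y)-Q(x)},\qquad
 \FF_I(Q)=\int B\,dm_I=\int\frac1r\,d\pi_I<\infty .
\]
If $Q$ is merely nondecreasing then $Q_\tau(x)=Q(x)+\tau x$ is steep, with difference quotient $r+\tau$, and so
\begin{equation}\label{eq:EF}
 \EE_I(Q)=\int_0^\infty\left(\FF_I(Q_\tau)-\frac{|I|}{1+\tau}\right)d\omega(\tau).
\end{equation}
The interchange of integrals is justified because the integrand in \eqref{eq:mixture} has the sign of $1-r$. Its negative part therefore has $\omega$-integral at most $r$, which is $\pi_I$-integrable. For the same reason, the negative part of the integrand in \eqref{eq:EF} is $\omega$-integrable.

\subsection*{Splitting an interval}
Let $Q$ be steep on $I=[\alpha,\beta]$. For $x<y<z$ in $I$, put
\[
 J(x,y,z)=B(x,y)+B(y,z)-B(x,z).
\]
If $[x,y]$ and $[y,z]$ have lengths $\ell_1,\ell_2$ and $Q$ increases across them by $q_1,q_2$, then direct calculation shows
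\begin{equation}\label{eq:J}
 J(x,y,z)=\frac{q_1q_2}{q_1+q_2}\left(\frac{\ell_1}{q_1}-\frac{\ell_2}{q_2}\right)^{\!2}\ge0 .
\end{equation}
For $z\in I$, define
\[
 f_z(x)=\frac{(x-z)^2}{Q(x)-Q(z)}\quad(x\ne z),\qquad f_z(z)=0 .
\]
By steepness, $f_z$ is continuous at $z$. It has bounded variation, since $Q$ is monotonic and $(u,v)\mapsto u^2/v$ is Lipschitz on each sector $\{v\ge cu>0\}$ with $c>0$, and on the opposite sector. Because $f_z(x)$ equals $-B(x,z)$ to the left of $z$ and $B(z,x)$ to the right, we have
\begin{equation}\label{eq:signs}
 B(x,y)-\Delta f_z=
 \begin{cases}
 \phantom{-}J(x,y,z)\ge0,&x<y<z,\\
 -J(x,z,y)\le0,&x<z<y,\\
 \phantom{-}J(z,x,y)\ge0,&z<x<y.
 \end{cases}
\end{equation}
Write $w=\bigl(\frac{x+y}2-\alpha\bigr)/|I|\in(0,1)$ for the relative position in $I$ of the midpoint of $[x,y]$, and define nonnegative remainders
\[
 S_I^+(Q)=\int w\,J(x,y,\beta)\,dm_I,\qquad
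 S_I^-(Q)=\int(1-w)\,J(\alpha,x,y)\,dm_I .
\]

\begin{lemma}[Splitting inequality]\label{lem:split}
Let $I_1=[-a,0]$, $I_2=[0,b]$ and $I=[-a,b]$, where $a,b>0$. If $Q$ is steep on $I$ then
\[
 \FF_I(Q)+\frac{\theta_p}{a+b}\bigl(b\,S_{I_1}^+(Q)+a\,S_{I_2}^-(Q)\bigr)
 \le\FF_{I_1}(Q)+\FF_{I_2}(Q).
\]
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:cover} to $f_0$ on each of the three intervals. Continuity of $f_0$ at the origin gives
\[
 \int\Delta f_0\,dm_I=\int\Delta f_0\,dm_{I_1}+\int\Delta f_0\,dm_{I_2}.
\]
Hence we may replace $B$ by $B-\Delta f_0$ when computing $\FF_{I_1}+\FF_{I_2}-\FF_I$. By \eqref{eq:signs},
\begin{equation}\label{eq:three}
\begin{split}
 \FF_{I_1}(Q)+\FF_{I_2}(Q)-\FF_I(Q)
 &=\int_{x<y<0}J(x,y,0)\,(dm_{I_1}-dm_I)\\
 &\quad+\int_{0<x<y}J(0,x,y)\,(dm_{I_2}-dm_I)\\
 &\quad+\int_{x<0<y}J(x,0,y)\,dm_I .
\end{split}
\end{equation}
The last integral is nonnegative. For the first one, put $t=b/(a+b)$, and for $-a<x<0$ write $x'=(x+a)/a\in(0,1)$. Then
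\[
 \left(\frac{\rho_I(x)}{\rho_{I_1}(x)}\right)^{\!1/s}
 =\frac{1-x'}{1-(1-t)x'}\le1-tx' .
\]
The relative midpoint in $I_1$ is $w=(x'+y')/2$, and so on $\{x<y<0\}$ we have
\[
 \frac{dm_I}{dm_{I_1}}\le\bigl((1-tx')(1-ty')\bigr)^s\le(1-tw)^{1-p}\le1-\theta_p\,tw .
\]
The last step is Bernoulli's inequality when $p\ge0$, and holds when $p<0$ because then $1-p>1=\theta_p$. Thus the first integral in \eqref{eq:three} is at least $\theta_p\,t\,S_{I_1}^+(Q)$. By reflection, the second is at least $\theta_p(1-t)S_{I_2}^-(Q)$.
\end{proof}

\subsection*{The trial measure}
Suppose $\max K\le\min L$. If one of the capacities vanishes then \eqref{eq:super} holds by monotonicity. So assume $a=\Lambda(K)$ and $b=\Lambda(L)$ are positive, and translate to get $\max K\le0\le\min L$.

Take $I_1,I_2,I$ as in Lemma~\ref{lem:split}. On $(-a,0)$, let $Q$ be the quantile map from $\mu_{I_1}$ to an equilibrium measure of $K$. On $(0,b)$, let $Q$ be the quantile map from $\mu_{I_2}$ to an equilibrium measure of $L$. Set $Q(-a)=\min K$, $Q(0)=0$ and $Q(b)=\max L$. Then $Q$ is nondecreasing on $I$, and it pushes $\mu_I$ forward to a probability measure on $K\cup L$. Since $\varphi(1)=0$, Lemma~\ref{lem:energy} shows
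\[
 \EE_{I_1}(Q)=\EE_{I_2}(Q)=0,\qquad \EE_I(Q)\ge a+b-\Lambda(K\cup L).
\]
Apply Lemma~\ref{lem:split} to $Q_\tau$, subtract $(a+b)/(1+\tau)$ from both sides, and integrate with respect to $\omega$. With the notation
\[
 \Sigma_I^\pm(Q)=\int_0^\infty S_I^\pm(Q_\tau)\,d\omega(\tau)\ge0,
\]
we conclude from \eqref{eq:EF} that
\begin{equation}\label{eq:key}
 \Lambda(K\cup L)\ge a+b+\frac{\theta_p}{a+b}\bigl(b\,\Sigma_{I_1}^+(Q)+a\,\Sigma_{I_2}^-(Q)\bigr).
\end{equation}
This proves \eqref{eq:super}. Inequality \eqref{eq:concat} follows because $K\cat L$ is a translate of $(K-\max K)\cup(L-\min L)$. \qed

\section{\bf Proof of stability, Theorem~\ref{thm:stable} and Corollary~\ref{cor:Hausdorff}}\label{sec:stable}

A set contributes the remainder $\Sigma^+$ to \eqref{eq:key} when it stands on the left, and $\Sigma^-$ when it stands on the right. One remainder alone does not detect the convex hull. Indeed, when $p\ge0$, an isolated point placed to the left of an interval leaves $\Sigma^+$ equal to zero. The next lemma shows that the two remainders together do detect it.

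\begin{lemma}[Lower bound on the remainders]\label{lem:remainder}
If $Q$ is steep on $I=[\alpha,\beta]$ then
\[
 \FF_I(Q)-B(\alpha,\beta)\le8\bigl(S_I^+(Q)+S_I^-(Q)\bigr).
\]
\end{lemma}

\begin{proof}
Replacing $Q$ by $x\mapsto Q(\alpha+|I|x)/|I|$ divides each term by $|I|$. So we may take $I=[0,1]$ and drop the subscript $I$. Now $w=(x+y)/2$. Write
\[
 J_-=J(0,x,y),\qquad J_+=J(x,y,1),\qquad T=(1-w)J_-+wJ_+,
\]
so that the sum of the remainders is $S=\int T\,dm$. Also let
\[
 h(x)=J(0,x,1)=f_0(x)-f_1(x)-B(0,1),\qquad0<x<1 .
\]
This function is nonnegative and has bounded variation.

\smallskip
\emph{Step 1: an identity.} The product rule $\Delta(fg)=\overline g\,\Delta f+\overline f\,\Delta g$ and Lemma~\ref{lem:cover} imply that
\begin{equation}\label{eq:parts}
 \int\overline g\,\Delta f\,dm=-\int\overline f\,\Delta g\,dm
\end{equation}
whenever $f,g$ have bounded variation and $fg$ tends to zero at both endpoints. By \eqref{eq:signs} we have $J_-=B-\Delta f_0$ and $J_+=B-\Delta f_1$. Using \eqref{eq:parts} with $(f,g)=(f_0,1-x)$ and $(f,g)=(f_1,x)$, we obtain
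\[
 S=\FF(Q)-\int(1-w)\Delta f_0\,dm-\int w\,\Delta f_1\,dm
 =\FF(Q)-\int\bigl(\overline{f_0}-\overline{f_1}\bigr)\,d\pi .
\]
Since $\pi$ has mass $1$, this says
\[
 \FF(Q)-B(0,1)=S+\int\overline h\,d\pi .
\]
It remains to prove $\int\overline h\,d\pi\le7S$.

\smallskip
\emph{Step 2: a pointwise estimate.} We claim that for $0<x<y<1$,
\begin{equation}\label{eq:pointwise}
 (y-x)\,\overline h\le\bigl(\sqrt{J_-}+\sqrt{J_+}\,\bigr)^2 .
\end{equation}
By reflection it is enough to prove this with $h(x)$ in place of $\overline h$. Let the intervals $[0,x]$, $[x,y]$, $[y,1]$ have lengths $\ell_1,\ell_2,\ell_3$, let $q_1,q_2,q_3$ be the increments of $Q$ across them, and put
\[
 q=q_1+q_2+q_3,\qquad u_j=\frac{\ell_j}{q_j},\qquad v=\frac{\ell_2+\ell_3}{q_2+q_3}.
\]
Note $u_2-v=q_3(u_2-u_3)/(q_2+q_3)$. Formula \eqref{eq:J} therefore gives
\begin{equation}\label{eq:threeJ}
\begin{gathered}
 J_-=\frac{q_1q_2}{q_1+q_2}(u_1-u_2)^2,\qquad
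 J_+=\frac{q_2(q_2+q_3)}{q_3}(u_2-v)^2,\\
 (y-x)h(x)=\frac{q_1q_2(q_2+q_3)}q\,u_2(u_1-v)^2 .
\end{gathered}
\end{equation}
Let $M=\min\{u_2,\max\{u_1,v\}\}$. Then
\begin{equation}\label{eq:triangle}
 u_2(u_1-v)^2\le M\bigl(|u_1-u_2|+|u_2-v|\bigr)^2 .
\end{equation}
When $M=u_2$, this is the triangle inequality. Otherwise $M=\max\{u_1,v\}<u_2$, and with $M'=\min\{u_1,v\}$ we have $M-M'\le(M/u_2)(u_2-M')$. Squaring gives $u_2(M-M')^2\le M(u_2-M')^2$, which again implies \eqref{eq:triangle}.

Combining \eqref{eq:threeJ} and \eqref{eq:triangle}, and using $q_1q_3\le(q_1+q_2)(q_2+q_3)$, we find
\[
 (y-x)h(x)\le M\,\frac{(q_1+q_2)(q_2+q_3)}q\,\bigl(\sqrt{J_-}+\sqrt{J_+}\,\bigr)^2 .
\]
If $v\ge u_1$ then $M\le v$, and so $M(q_2+q_3)\le\ell_2+\ell_3\le1$. If $v<u_1$ then $M=\min\{u_1,u_2\}$, and so $M(q_1+q_2)\le\ell_1+\ell_2\le1$. Either way the coefficient is at most $1$, which proves \eqref{eq:pointwise}.

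By Cauchy--Schwarz, the right side of \eqref{eq:pointwise} is at most $J_-/w+J_+/(1-w)$. Hence
\begin{equation}\label{eq:interior}
 \int w(1-w)\,\overline h\,d\pi\le\int T\,dm=S .
\end{equation}

\smallskip
\emph{Step 3: removing the weight.} Let $g(x)=x(1-x)(2x-1)$. Then $g'(x)=6x(1-x)-1$ and $|g(x)|\le x(1-x)$. Concavity of $x(1-x)$ yields
\[
 \frac{\Delta g}{y-x}\le6w(1-w)-1,\qquad|\overline g|\le w(1-w).
\]
Multiply the first inequality by $\overline h$ and integrate with respect to $\pi$. By \eqref{eq:interior} and \eqref{eq:parts},
\[
 \int\overline h\,d\pi\le6S-\int\overline h\,\Delta g\,dm=6S+\int\overline g\,\Delta h\,dm .
\]
Finally $\Delta h=J_+-J_-$, and so $|\overline g\,\Delta h|\le w(1-w)(J_-+J_+)\le T$. The last integral is thus at most $S$, as needed.
\end{proof}

\subsection*{Proof of Theorem~\ref{thm:stable}}
Both concatenations lie in $K+L$, which gives the first inequality in \eqref{eq:stable}.

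For the second, let $a=\Lambda(K)$ and $b=\Lambda(L)$. Let $Q^K$ be the quantile map from $\mu_{[0,a]}$ to an equilibrium measure of $K$, with endpoint values $Q^K(0)=\min K$ and $Q^K(a)=\max K$. Write $\Sigma^\pm(K)=\Sigma^\pm_{[0,a]}(Q^K)$, and define $Q^L$ and $\Sigma^\pm(L)$ in the same way. With $D=\diam K$, Lemma~\ref{lem:remainder} applied to $Q^K_\tau$ on $[0,a]$ says
\[
 8\bigl(S^+(Q^K_\tau)+S^-(Q^K_\tau)\bigr)
 \ge\left(\FF(Q^K_\tau)-\frac a{1+\tau}\right)-a\left(\frac1{D/a+\tau}-\frac1{1+\tau}\right).
\]
Integrate with respect to $\omega$, using \eqref{eq:mixture}, \eqref{eq:EF} and $\EE_{[0,a]}(Q^K)=0$. Since $a/D$ is the capacity ratio $R$ in the definition of $G_p(K)$, we get
\begin{equation}\label{eq:SigmaG}
 8\bigl(\Sigma^+(K)+\Sigma^-(K)\bigr)\ge-a\,\varphi(D/a)=a\,G_p(K).
\end{equation}
The corresponding inequality holds for $L$.

Now apply \eqref{eq:key} to the sets $K-\max K$ and $L-\min L$. The restrictions of the map $Q$ to $I_1$ and $I_2$ agree with $Q^K$ and $Q^L$, endpoint values included, up to translations of the domain and range. Such translations do not alter the remainders. After doing the same with the sets in the opposite order, we have
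\begin{align*}
 \Lambda(K\cat L)&\ge a+b+\frac{\theta_p}{a+b}\bigl(b\,\Sigma^+(K)+a\,\Sigma^-(L)\bigr),\\
 \Lambda(L\cat K)&\ge a+b+\frac{\theta_p}{a+b}\bigl(b\,\Sigma^-(K)+a\,\Sigma^+(L)\bigr).
\end{align*}
Averaging these inequalities and inserting \eqref{eq:SigmaG} gives
\[
 \frac{\Lambda(K\cat L)+\Lambda(L\cat K)}2\ge a+b+\frac{\theta_p}{16}\,\frac{ab}{a+b}\bigl(G_p(K)+G_p(L)\bigr),
\]
which completes the proof. \qed

\subsection*{Proof of Corollary~\ref{cor:Hausdorff}}
By Theorem~\ref{thm:stable} and scaling, it suffices to prove that if $\widehat K=[0,1]$ and $K$ omits an interval $(v,v+d)\subset[0,1]$, then
\begin{equation}\label{eq:gap}
 G_p(K)\ge c\,d^{2-p}
\end{equation}
for some $c>0$ depending only on $p$. Here the capacity ratio is $R=\Lambda(K)$. If $R<1/2$ then $G_p(K)\ge1/2$ and we are done. If $R\ge1/2$ then $G_p(K)=R^p\varphi(R)\ge\varphi(R)/2$, and so we seek a lower bound on $\varphi(R)$.

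Take $I=[0,1]$, and let $Q:I\to K$ be the quantile map from $\mu_I$ to an equilibrium measure of $K$, with $Q(0)=0$ and $Q(1)=1$. The function
\[
 \psi(r)=\varphi(r)+r-1
\]
is convex and nonnegative, and vanishes only at $r=1$. By \eqref{eq:energy} and \eqref{eq:meanslope},
\[
 \varphi(R)=\int\psi(r)\,d\pi_I+Q(0+)+\bigl(1-Q(1-)\bigr),
\]
where all three terms are nonnegative. Let $z=\sup\{x:Q(x)\le v\}$, so that $Q\le v$ to the left of $z$ and $Q\ge v+d$ to the right. If $z=0$ or $z=1$ then one of the last two terms is at least $d\ge d^{2-p}$.

Suppose $0<z<1$. Put $\varepsilon=\min\{d/4,z,1-z\}$ and $W=(z-\varepsilon,z)\times(z,z+\varepsilon)$. On $W$ we have $\Delta Q\ge d$ and $r\ge2$, and so convexity gives $\psi(r)\ge\psi(2)(r-1)\ge\psi(2)r/2$. Therefore
\[
 \varphi(R)\ge\frac{\psi(2)}2\,d\,m_I(W),\qquad
 m_I(W)\ge\frac\kappa4(2\varepsilon)^{1-p}\inf_W\rho_I(x)\rho_I(y).
\]
If $\varepsilon=d/4$ then we use $\rho_I\ge1$. If $\varepsilon<d/4$ then $x$ and $y$ lie within distance $2\varepsilon$ of an endpoint of $I$, and so $\rho_I(x)\rho_I(y)\ge(2\varepsilon)^{p-1}$. In both cases $m_I(W)\ge\kappa\,d^{1-p}/16$, and \eqref{eq:gap} follows. \qed

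\section{\bf Proof of the equality conditions, Theorem~\ref{thm:equality}, and sharpness}\label{sec:equality}

Equality forces the remainders in \eqref{eq:key} to vanish, which makes the quantile maps linear. For the converse we need one fact from Clark and Laugesen \cite[Lemma 3]{CLline}: if $-1<p<1$ and a compact set in $\R$ has an equilibrium measure $\mu$ of finite energy, then each finite energy probability measure on that set gives full mass to the support of $\mu$.

\subsection*{Proof of Theorem~\ref{thm:equality}, sufficiency}
Suppose $I_1,I_2$ are as in the theorem. By Lemma~\ref{lem:energy}, $\mu_{I_1}$ and $\mu_{I_2}$ are equilibrium measures of $K$ and $L$. Let $\nu$ be an equilibrium measure of $K\cup L$. Its restrictions to $K$ and $L$ have finite energy, and so by the fact just quoted they are carried by $I_1$ and $I_2$. Hence
\[
 \Lambda(K\cup L)=\Lambda(\nu)\le\Lambda(I_1\cup I_2)=|I_1|+|I_2|=\Lambda(K)+\Lambda(L),
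\]
and equality holds in \eqref{eq:super}.

\subsection*{Proof of Theorem~\ref{thm:equality}, necessity}
Suppose equality holds in \eqref{eq:super}, and adopt the notation leading to \eqref{eq:key}. Then $\Sigma^+_{I_1}(Q)=0$, and so $S^+_{I_1}(Q_\tau)=0$ for some $\tau>0$. By \eqref{eq:J}, for almost every pair $-a<x<y<0$ the difference quotients of $Q_\tau$ on $[x,y]$ and $[y,0]$ agree. Since $Q(0)=0$, this means $Q(x)/x=Q(y)/y$. Thus $Q(x)=cx$ almost everywhere on $I_1$, for some constant $c\ge0$.

From $0=\EE_{I_1}(Q)=a\varphi(c)$ we get $c=1$. The chosen equilibrium measure of $K$ is therefore $\mu_{I_1}$, so that $I_1=[-a,0]\subset K$, and $\Lambda(I_1)=a=\Lambda(K)$. In the same way, $I_2=[0,b]\subset L$ and $\Lambda(I_2)=\Lambda(L)$. \qed

\begin{example}[The exponents are optimal]\label{ex:exponents}
Let $0<\varepsilon<1/8$ and
\[
 K=[-1,-\varepsilon]\cup[\varepsilon,1],\qquad L=I=[-1,1].
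\]
Then $K+L=[-2,2]$ and $d_H(K,\widehat K)=\varepsilon$. The deficit is
\[
 \delta=\Lambda(K+L)-\Lambda(K)-\Lambda(L)=2-\Lambda(K)\le2G_p(K).
\]
We will show $\delta\le C\varepsilon^{2-p}$, where $C$ denotes constants depending only on $p$. It follows that as $\varepsilon\to0$, the positive quantity $G_p(K)$ tends to zero while $H$ has a positive limit. Hence Theorem~\ref{thm:stable} fails, with any positive constant, if $G_p$ is raised to a power less than $1$. Likewise Corollary~\ref{cor:Hausdorff} fails with any exponent less than $2-p$.

Define $Q:I\to K$ by $Q(x)=x$ for $|x|\ge2\varepsilon$, by $Q(x)=x/2+\varepsilon$ on $[0,2\varepsilon)$, and by $Q(x)=x/2-\varepsilon$ on $(-2\varepsilon,0)$. Formulas \eqref{eq:energy} and \eqref{eq:meanslope} give
\[
 \delta\le\EE_I(Q)=\int\psi(r)\,d\pi_I .
\]
Here $r\ge1/2$, and so $\psi(r)\le C\min\{r,(r-1)^2\}$. When both points lie in $[-4\varepsilon,4\varepsilon]$, the weight $\rho_I$ is bounded. In that region $r\le1$ unless the points straddle the origin, in which case $r\le1+2\varepsilon/(y-x)$. These pairs contribute at most $C\varepsilon^{2-p}$, because $p<1$. In any other pair with $r\ne1$, one point lies in $(-2\varepsilon,2\varepsilon)$ and the other has absolute value $u>4\varepsilon$, so that $|r-1|\le2\varepsilon/u$. Because $p>-1$, these pairs contribute at most
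\[
 C\varepsilon^3\int_{4\varepsilon}^1u^{-2-p}(1-u)^{-s}\,du\le C\varepsilon^{2-p}.
\]
\end{example}

\begin{example}[The factor $H$ has the correct order]\label{ex:sizes}
The factor $H$ is comparable to the smaller of the two capacities. Fix $K=[-1,-\frac12]\cup[\frac12,1]$, so that $G_p(K)>0$ by \eqref{eq:gap}, and let $0<\varepsilon<1/2$.

First take $L=[-\varepsilon,\varepsilon]$. The increasing bijection from $K$ to $K+L$ that is affine on each component has Lipschitz constant $1+4\varepsilon$. Pulling back an equilibrium measure shows $\RCap_p(K+L)\le(1+4\varepsilon)\RCap_p(K)$, and so the deficit is $O(\varepsilon)$.

Next take the summands $\varepsilon K$ and $[-1,1]$. Their sum is an interval, and the deficit equals $\varepsilon\bigl(\RCap_p(\widehat K)-\RCap_p(K)\bigr)$.

In both cases $H$ is comparable to $\varepsilon$, and the sum of the $G_p$ terms is a fixed positive number. Thus the remainder in Theorem~\ref{thm:stable} has the same order as the deficit, whether the gap lies in the larger summand or in the smaller one.
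\end{example}

\end{document}
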